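\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\dif}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rank}{\operatorname{Rank}}

\begin{document}

\title[Densities for degenerate L\'evy SDEs]{Densities for SDEs driven by degenerate L\'evy noises: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Song and Zhang that an SDE with degenerate additive L\'evy noise has a density and the strong Feller property under the full H\"ormander condition. The inverse function theorem replaces the Malliavin calculus, and no regularity of the L\'evy density is needed. The same method yields their smoothness theorem, under a bound on the drift which their proof uses implicitly and which cannot be omitted.
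\end{abstract}

\maketitle

\section{Introduction}

We study the equation in $\R^d$
\begin{equation}\label{SDE}
\dif X_t=b(X_t)\dif t+A_1\dif W_t+A_2\dif L_t,\qquad X_0=x.
\end{equation}
Here $b$ is smooth and Lipschitz, $A_1,A_2$ are constant $d\times d$ matrices, $W$ is a standard Brownian motion, and $L$ is an independent pure jump L\'evy process with L\'evy measure $\nu$. Put $\Gamma_0:=\{0<|z|<1\}$. Our standing assumption is
\begin{enumerate}
\item[\bf(H$_0$)] On $\Gamma_0$ the measure $\nu$ has a symmetric density $\kappa$, and $\nu(\Gamma_0)=\infty$.
\end{enumerate}
As in \cite{SZ}, $L$ has no drift. Thus it is the limit, as $\eps\downarrow0$, of the sums $L^\eps_t:=\sum_{s\le t}\Delta L_s1_{|\Delta L_s|>\eps}$, and for $\eps<1$ the difference $L-L^\eps$ is a martingale with variance $t\int_{|z|\le\eps}|z|^2\nu(\dif z)$. Song and Zhang \cite{SZ} work under the following condition, for some $\alpha\in(0,2)$ and $m\ge1$.
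\begin{enumerate}
\item[\bf(H$^\alpha_m$)] The density $\kappa\in C^m(\Gamma_0;(0,\infty))$ is symmetric, $|\nabla^j\log\kappa(z)|\le C_j|z|^{-j}$ for $1\le j\le m$, and
$\lim_{\eps\downarrow0}\eps^{\alpha-2}\int_{|z|\le\eps}|z|^2\kappa(z)\dif z=c_1>0$.
\end{enumerate}
This implies {\bf(H$_0$)}, because the expression under the limit is at most $\eps^\alpha\nu(\Gamma_0)$.

Write $X_t(x)$ for the solution, $\cP_tf(x):=\E f(X_t(x))$, and $A:=[A_1,A_2]$, a $d\times2d$ matrix. With $(\nabla b)_{ij}=\partial_jb^i$, let $B_0$ be the identity matrix and
$$
B_{n+1}:=(b\cdot\nabla)B_n-\nabla b\,B_n+\tfrac12\sum_{i,j}(A_1A_1^*)_{ij}\partial_i\partial_jB_n.
$$
The following statement contains the main theorem of Song and Zhang, \cite[Theorem 1.1]{SZ}.

\begin{theorem}\label{Main1}
Assume {\bf(H$_0$)}. Let $x\in\R^d$ be such that, for some $n$,
\begin{equation}\label{Hor}
\Rank[A,B_1(x)A,\dots,B_n(x)A]=d.
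\end{equation}
Then for every $t>0$ the law of $X_t(x)$ has a density $\rho_t(x,\cdot)$, and $\cP_tf$ is continuous at $x$ for every bounded measurable $f$. In particular, if \eqref{Hor} holds at every $x$, with $n=n(x)$, then $(\cP_t)$ is strong Feller.
\end{theorem}

Their second theorem concerns smoothness. We prove it in the following form.

\begin{theorem}\label{Main2}
Assume {\bf(H$^\alpha_1$)}, that $\nabla^jb$ is bounded for each $j\ge1$, and that
\begin{gather}
\inf_{x\in\R^d}\inf_{|u|=1}\big(|uA|^2+|uB_1(x)A|^2\big)=:c_2>0,\label{Con}\\
\sup_{x\in\R^d}\big|\big((b\cdot\nabla)\nabla b\big)(x)A\big|<\infty.\label{Flow}
\end{gather}
Then for all $T>0$ and integers $k,n\ge0$ there are $C,\gamma>0$ such that
\begin{equation}\label{Grad}
\sup_{x\in\R^d}|\nabla^k\cP_t(\nabla^nf)(x)|\le Ct^{-\gamma}\|f\|_\infty,\qquad f\in C_b^\infty(\R^d),\ t\in(0,T].
\end{equation}
Moreover, $\rho_t\in C_b^\infty(\R^d\times\R^d)$ for every $t>0$.
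\end{theorem}

\begin{remark}\rm
In \cite[Theorem 1.3]{SZ}, estimate \eqref{Grad} is stated for $k+n\le m$ under {\bf(H$^\alpha_m$)}; here $m=1$ gives all orders. Condition \eqref{Flow} is not listed there, but it is used in the proof of \cite[Lemma 5.4]{SZ}, where the process $\gamma^i_t$ is asserted to be bounded. If the hypothesis of bounded derivatives in \cite{SZ} includes $b$ itself, then \eqref{Flow} is automatic and Theorem \ref{Main2} contains their theorem. If it does not, then their statement needs an extra hypothesis: Subsection \ref{Counter} gives a counterexample.
\end{remark}

For stable noise, results of this kind were obtained in \cite{Zh14,DPSZ} from the Malliavin calculus for subordinated Brownian motion. The proof in \cite{SZ} builds Bismut's calculus on the Wiener--Poisson space. It needs a Girsanov theorem, Sobolev spaces, a commutation formula for Poisson integrals, moment bounds for second derivatives, and a separate reduction for large jumps. The later papers \cite{ZhF,HPZ} treat multiplicative noise and higher brackets, and rely on the same calculus. Bouleau and Denis \cite{BD} obtain densities for jump equations through Dirichlet forms.

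Our proof of Theorem \ref{Main1} needs none of these tools, and no moment of the solution is estimated. We freeze the noise except for finitely many Gaussian coefficients and jump sizes. The solution is then a smooth function of a finite-dimensional random vector with a density. If enough variables are left free, this function is a submersion with probability close to one. Both assertions of the theorem follow from this.

The ingredients have a history. Reduction to finite-dimensional slices is the stratification method of Davydov, Lifshits and Smorodina \cite{DLS}, applied to jump processes in \cite{NS,Ku,Br}. The closest precedent is the work of Priola and Zabczyk \cite{PZ}, who condition on the jump times when $b$ is linear. Lemma \ref{Sub} is a form of a standard fact on images of measures (cf.\ \cite[Chapter 9]{Bo}). Lemma \ref{Span} follows Bismut's zero--one law argument \cite{Bi}, with the jump terms cancelled by symmetry as in \cite[Lemma 4.5]{SZ}. The use of Lusin's theorem is also taken from \cite{SZ}. For Theorem \ref{Main2} we use a splitting in the manner of Nummelin \cite{Num}; for integration by parts in finitely many jump sizes, see \cite{Fo,BC}. The comparison of two nearby times in Lemma \ref{Two} replaces the Norris-type estimate of \cite{SZ}.

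Section 2 contains two lemmas of calculus. Theorem \ref{Main1} is proved in Section 3, and Theorem \ref{Main2} in Section 4.

\medskip
Convention: $u,v$ are row vectors unless stated otherwise, $|E|$ is the Lebesgue measure of a Borel set $E$, and $c,C$ are positive constants that may vary from line to line.

\section{Two finite-dimensional lemmas}

For any c\`adl\`ag path $Z$ with $Z_0=0$, the equation
\begin{equation}\label{Path}
X_s=x+\int_0^sb(X_r)\dif r+Z_s
\end{equation}
is an ordinary differential equation for $X-Z$. Equation \eqref{SDE} is the case $Z=A_1W+A_2L$. Define the matrices $J_s$ and $K_s=J_s^{-1}$ by
$$
\dot J_s=\nabla b(X_s)J_s,\qquad \dot K_s=-K_s\nabla b(X_s),\qquad J_0=K_0=\mathbb I.
$$
They are continuous in $s$, with norms at most $e^{s\|\nabla b\|_\infty}$.

\begin{lemma}\label{Var}
Let $R:[0,t]\to\R^d$ and $h:[0,t]\to\R^{d\times q}$ be c\`adl\`ag and vanish at $0$, with $h$ of bounded variation. For $z\in\R^q$, let $F(x,z)$ be the value at time $t$ of the solution of \eqref{Path} with $Z=R+hz$. Then $F$ is smooth, and
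\begin{equation}\label{DF}
\partial_zF(x,z)=J_t\int_{(0,t]}K_s\,\dif h_s.
\end{equation}
If $\nabla^jb$ is bounded for each $j\ge1$, then so is $\nabla^jF$, with a bound depending only on $b,j,q$ and upper bounds for $t$ and $\sup|h|$.
\end{lemma}

\begin{proof}
The function $Y=X-Z$ solves $\dot Y_s=b(Y_s+R_s+h_sz)$, so it depends smoothly on $(x,z)$. The derivative $D_s=\partial_zX_s$ satisfies $D_s=\int_0^s\nabla b(X_r)D_r\dif r+h_s$. Hence $\dif(K_sD_s)=K_s\dif h_s$, which is \eqref{DF}. The bounds follow by induction on $j$, on differentiating \eqref{Path} and applying Gronwall's inequality.
\end{proof}

\begin{lemma}\label{Sub}
Let $F:\R^d\times\R^q\to\R^d$ be $C^1$, and let $\xi$ be a random vector in $\R^q$ with a density. If $x_n\to x$ and $|E_n|\to0$, then
$$
\PP\big(F(x_n,\xi)\in E_n,\ \Rank\partial_zF(x,\xi)=d\big)\to0.
$$
\end{lemma}

\begin{proof}
Let $z_0$ belong to $O:=\{z:\Rank\partial_zF(x,z)=d\}$. Choose $d$ coordinates of $z$ that give a nonzero minor at $z_0$, and call the other coordinates $z''$. By the inverse function theorem there are open balls $U\ni x$ and $B\ni z_0$ such that $(y,z)\mapsto(y,F(y,z),z'')$ is injective on $U\times B$, with Jacobian bounded away from zero. Since $z''$ is bounded on $B$, a change of variables in $z$ gives
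$$
|\{z\in B:F(y,z)\in E\}|\le C|E|\qquad\text{for all }y\in U\text{ and all Borel }E.
$$
As $\xi$ has a density, $\PP(\xi\in B,\ F(x_n,\xi)\in E_n)\to0$. Countably many such balls $B$ cover $O$, so finitely many cover it up to a set of arbitrarily small probability.
\end{proof}

\section{Proof of Theorem \ref{Main1}}

In this section $x$ satisfies \eqref{Hor}, and $X,J,K$ refer to the solution started at $x$. The filtration is the usual augmentation of that of $(W,L)$.

\subsection{The noise directions span $\R^d$}

\begin{lemma}\label{Span}
Almost surely, for every $t>0$, the columns of the matrices $K_sA$, $0\le s\le t$, span $\R^d$.
\end{lemma}

\begin{proof}
Let $S_t$ be their span. It is the range of $\int_0^tK_sAA^*K_s^*\dif s$, so it is adapted. By Blumenthal's zero--one law, $\bigcap_{t>0}S_t$ is almost surely equal to a nonrandom subspace $S$. Suppose that a nonrandom $u\ne0$ annihilates $S$. Since $S_t$ is nondecreasing, $S_t=S$ for all small $t>0$. Hence the stopping time $\vartheta:=\inf\{s:uK_sA\ne0\}$ is almost surely positive. We show by induction on $n$ that, almost surely,
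\begin{equation}\label{Ind}
Y^n_s:=uK_sB_n(X_s)A=0\qquad\text{for all }s<\vartheta.
\end{equation}
At $s=0$ this gives $uB_n(x)A=0$ for every $n$, contradicting \eqref{Hor}.

The case $n=0$ is the definition of $\vartheta$. For the induction step, put $H_sz:=uK_s\big((A_2z\cdot\nabla)B_n\big)(X_{s-})A$. It\^o's formula and the definition of $B_{n+1}$ give
$$
Y^n_t=Y^n_0+\int_0^tY^{n+1}_s\dif s+M_t+\int_0^tH_s\dif L_s+\sum_{s\le t}(\Delta Y^n_s-H_s\Delta L_s),
$$
where $M$ is a continuous local martingale with $M_0=0$ and the series converges absolutely. As $H$ is predictable and locally bounded, $\int H\dif L^\eps\to\int H\dif L$ locally uniformly in probability. So the last two terms add up to
$$
\lim_{\eps\downarrow0}\sum_{s\le t}\Delta Y^n_s\,1_{|\Delta L_s|>\eps},
$$
in the same sense. If \eqref{Ind} holds for $n$, this limit vanishes for $t<\vartheta$. Therefore
$$
M_{t\wedge\vartheta}=-\int_0^{t\wedge\vartheta}Y^{n+1}_s\dif s.
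$$
A continuous local martingale of finite variation is constant, so both sides vanish. Since $Y^{n+1}$ is right continuous, \eqref{Ind} holds for $n+1$.
\end{proof}

\subsection{Proof of Theorem \ref{Main1}}

Fix $t>0$. We shall prove that
\begin{equation}\label{Key}
x_n\to x,\quad|E_n|\to0\quad\Longrightarrow\quad\PP(X_t(x_n)\in E_n)\to0.
\end{equation}

\noindent(1) \emph{Coordinates for the noise.} Let $(e_k)$ be an orthonormal basis of $L^2[0,t]$. To each $k$ attach the pair
$$
\xi=\int_0^te_k(r)\dif W_r,\qquad h(s)=A_1\int_0^se_k(r)\dif r.
$$
Next consider the shells $U_k=\{\frac1{k+1}\le|z|<\frac1k\}$ with $\nu(U_k)>0$. To each such $k$ and each $i\ge1$ attach the pair
$$
\xi=\Delta L_\tau,\qquad h(s)=A_21_{s\ge\tau},
$$
where $\tau$ is the time of the $i$-th jump of $L$ that lies in $U_k$. List all these pairs, in a nonrandom order, as $(\xi_j,h_j)_{j\ge1}$. For each $N$, define $R^N$ on $[0,t]$ by
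$$
A_1W+A_2L=R^N+\sum_{j\le N}h_j\xi_j.
$$
The vector $\xi^N:=(\xi_1,\dots,\xi_N)$ has a density on $\R^{dN}$ and is independent of $(R^N,h_1,\dots,h_N)$. For the Brownian part this is orthogonality of Gaussian variables. For the jump part, the jumps in $U_k$ have law $\kappa1_{U_k}\dif z/\nu(U_k)$, and they are independent of one another, of all the jump times, and of the jumps outside $U_k$.

\medskip\noindent(2) \emph{Finitely many coordinates suffice.} Put $D_j:=\int_{(0,t]}K_s\dif h_j(s)$. Suppose that, at a given sample point, $uD_j=0$ for all $j$. Then $s\mapsto uK_sA_1$ is orthogonal to every $e_k$, and $uK_\tau A_2=0$ at every time $\tau\le t$ of a jump in $\Gamma_0$. These times are almost surely dense in $[0,t]$, because $\nu(\Gamma_0)=\infty$. By continuity $uK_sA=0$ on $[0,t]$, and Lemma \ref{Span} gives $u=0$. So the events
$$
\Omega_N:=\{\Rank[D_1,\dots,D_N]=d\}
$$
increase to an event of probability one.

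Now condition on $(R^N,h_1,\dots,h_N)$. By Lemma \ref{Var}, $X_t(y)=F(y,\xi^N)$ for a smooth function $F$, and $\partial_zF(x,\xi^N)=J_t[D_1,\dots,D_N]$. Lemma \ref{Sub} and dominated convergence give $\PP(X_t(x_n)\in E_n,\ \Omega_N)\to0$. Letting $N\to\infty$ proves \eqref{Key}.

\medskip\noindent(3) \emph{Conclusion.} Taking $x_n=x$ and $E_n=E$, a null set, in \eqref{Key} shows that $X_t(x)$ has a density.

Let $f$ be bounded and measurable, and let $\eps>0$. By \eqref{Key} there is $\delta>0$ such that $\PP(X_t(y)\in E)\le\eps$ whenever $|y-x|<\delta$ and $|E|<\delta$. Lusin's theorem gives a continuous $g$ with $\|g\|_\infty\le\|f\|_\infty$ and $|\{f\ne g\}|<\delta$. Thus $|\cP_tf(y)-\cP_tg(y)|\le2\eps\|f\|_\infty$ for $|y-x|<\delta$. The function $\cP_tg$ is continuous, because $y\mapsto X_t(y)$ is. Hence
$$
\limsup_{y\to x}|\cP_tf(y)-\cP_tf(x)|\le4\eps\|f\|_\infty.
$$
Since $\eps$ is arbitrary, Theorem \ref{Main1} is proved.\qed

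\section{Proof of Theorem \ref{Main2}}

Fix $T>0$. In the first three subsections the hypotheses of Theorem \ref{Main2} are in force, and constants do not depend on $x$, on $t\le T$, or on the driving path. For an interval $I$, let $I'$ and $I''$ be its first and last thirds.

\subsection{A deterministic lower bound}

\begin{lemma}\label{Two}
There are $\eta\in(0,1)$ and $c>0$ with the following property. Let $I=[a,a+\delta]\subset[0,T]$ with $0<\delta\le\eta$, and let the path in \eqref{Path} satisfy $\sup_{s\in I}|Z_s-Z_a|\le\eta$. For $i=1,2$, let $\mu_i'$ and $\mu_i''$ be probability measures on $I'$ and $I''$. Then for every $u$, the vectors
$$
V_i':=\int uK_sA_i\,\mu_i'(\dif s),\qquad V_i'':=\int uK_sA_i\,\mu_i''(\dif s)
$$
satisfy $\sum_{i=1}^2(|V_i'|+|V_i''|)\ge c\delta|u|$.
\end{lemma}

\begin{proof}
Let $\dot\phi_s=b(\phi_s)$ with $\phi_a=X_a$. On $I$ we have $|X_s-\phi_s|\le C\eta$ by Gronwall's inequality, and $\frac{\dif}{\dif s}\nabla b(\phi_s)A$ is bounded by \eqref{Flow}. With $\bar u:=uK_a$, it follows that for $s\in I$
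$$
|\nabla b(X_s)A-\nabla b(X_a)A|\le C\eta,\qquad|uK_s-\bar u|\le C\eta|\bar u|.
$$
Hence $|V_i'|\ge|\bar uA_i|-C\eta|\bar u|$. Moreover
$$
V_i'-V_i''=\iint\Big(\int_{s'}^{s''}uK_s\nabla b(X_s)A_i\,\dif s\Big)\mu_i'(\dif s')\mu_i''(\dif s''),
$$
and $s''-s'\ge\delta/3$. So $|V_i'-V_i''|\ge\frac\delta3\big(|\bar u\nabla b(X_a)A_i|-C\eta|\bar u|\big)$. Adding these bounds and using \eqref{Con}, with $B_1=-\nabla b$, we get
$$
2\sum_i(|V_i'|+|V_i''|)\ge\tfrac\delta3(\sqrt{c_2}-C\eta)|\bar u|.
$$
Take $\eta$ small and note that $|\bar u|\ge e^{-T\|\nabla b\|_\infty}|u|$.
\end{proof}

\subsection{Splitting the noise}

Fix a smooth probability density $\psi$ supported in the unit ball of $\R^d$, and put $\Psi:=\psi^{\otimes4}$. For $I=[0,\delta]$, let $\ell',\ell''$ be the distribution functions of the uniform laws on $I',I''$.

\begin{lemma}\label{Split}
There are $\delta_0\in(0,\eta]$, $p\in(0,1)$ and $c_3>0$ such that, for $0<\delta\le\delta_0$, the process $Z=A_1W+A_2L$ on $I=[0,\delta]$ can be realised together with an event $G$, a process $R$, times $\tau',\tau''$ and a vector $\xi\in\R^{4d}$ so that:
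\begin{enumerate}[\rm(i)]
\item $\PP(G)\ge p$, and $\xi$ has density $\Psi$ and is independent of $(G,R,\tau',\tau'')$.
\item On $G$ we have $\tau'\in I'$, $\tau''\in I''$ and $Z=R+h\xi$, where
$$
h_s=\big[\sigma A_1\ell'_s,\ \sigma A_1\ell''_s,\ rA_21_{s\ge\tau'},\ rA_21_{s\ge\tau''}\big],\qquad\sigma=\sqrt{\delta/3},\quad r=c_3\delta^{1/\alpha}.
$$
\item On $G$ we have $\sup_{s\le\delta}|R_s+h_sz|\le\eta$ for all $z\in\operatorname{supp}\Psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $W=\tilde W+\sigma\ell'\zeta'+\sigma\ell''\zeta''$, where $\sigma\zeta'$ and $\sigma\zeta''$ are the increments of $W$ over $I'$ and $I''$. Then $\zeta',\zeta''$ are standard Gaussian, and $\zeta',\zeta'',\tilde W$ are independent. The Gaussian density is at least $\theta\psi$ for some $\theta\in(0,1)$. So we may generate $\zeta'$ by tossing a coin with success probability $\theta$: on success it equals a variable $\xi_1$ of density $\psi$, and otherwise it is drawn from the residual law. Generate $\zeta''$ from a second coin and $\xi_2$ in the same way.

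By {\bf(H$^\alpha_1$)}, as $r\downarrow0$,
$$
\int_{2r<|z|\le4r}|z|^2\kappa(z)\dif z\sim c_1(4^{2-\alpha}-2^{2-\alpha})r^{2-\alpha}.
$$
For small $r$, this shell therefore contains a point $z_r$ with $\kappa(z_r)\ge cr^{-d-\alpha}$. On the ball $|z-z_r|\le r$ we have $|\nabla\log\kappa|\le C_1/r$, so $\kappa\ge e^{-C_1}\kappa(z_r)$ there. With $r=c_3\delta^{1/\alpha}$ and $c_3$ small, we obtain
$$
\kappa(z)\ge\delta^{-1}r^{-d}\psi\big((z-z_r)/r\big).
$$
Thus $L$ is the sum of a L\'evy process $\tilde L$ and an independent compound Poisson process of rate $1/\delta$, whose jumps are $z_r+r\xi_3,\ z_r+r\xi_4,\dots$ with independent $\xi_j$ of density $\psi$. Let $\tau',\tau''$ be its first two jump times, and set $\xi:=(\xi_1,\dots,\xi_4)$.

Let $G_0$ be the event that both coins succeed and the compound Poisson process jumps exactly twice in $I$, once in $I'$ and once in $I''$. Then $\PP(G_0)=\theta^2/(9e)=:2p$. On $G_0$ we have $Z=R+h\xi$, where
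$$
R_s:=A_1\tilde W_s+A_2\tilde L_s+A_2z_r(1_{s\ge\tau'}+1_{s\ge\tau''}).
$$
Put $G:=G_0\cap\{\sup_I|R|\le\eta/2\}$. For small $\delta$ we have $|h_sz|\le\eta/4$ on $\operatorname{supp}\Psi$, which gives (iii). By right continuity of $Z$ at $0$, we also have $\PP(\sup_I|Z|>\eta/4)\le p$ for small $\delta$. Since $G\supset G_0\cap\{\sup_I|Z|\le\eta/4\}$, it follows that $\PP(G)\ge p$.
\end{proof}

\subsection{Proof of Theorem \ref{Main2}}

Choose $j_0\ge1$ with $T/j_0^2\le\delta_0$. For $j\ge j_0$, the interval $I_j=[\frac t{j+1},\frac tj]$ has length $\delta_j=\frac t{j(j+1)}\le\delta_0$. Realise the increments of $Z$ on these intervals by independent constructions as in Lemma \ref{Split}, with events $G_j$ and vectors $\xi^{(j)}$. Let $G_j^*$ be the event that $j$ is the first index for which $G_j$ occurs. These events partition the probability space up to a null set, and $\PP(G_j^*)\le(1-p)^{j-j_0}$.

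On $G_j^*$ we can write $Z=R+h\xi^{(j)}$ on all of $[0,t]$, with $h$ zero before $I_j$ and constant after it. The vector $\xi^{(j)}$ is independent of $(G_j^*,R,h)$. If $F_j$ is the corresponding map from Lemma \ref{Var}, then
\begin{equation}\label{Sum}
\cP_t(\nabla^nf)(x)=\sum_{j\ge j_0}\E\Big[1_{G_j^*}\int(\nabla^nf)(F_j(x,z))\Psi(z)\dif z\Big].
\end{equation}
All derivatives of $F_j$ of positive order are bounded by nonrandom constants independent of $j$. So we may apply $\nabla_x^k$ under the sum and the integrals. Each entry of the inner integral becomes a finite sum of terms
\begin{equation}\label{Term}
\int(\partial^\beta f)(F_j)\,Q\Psi\,\dif z,\qquad|\beta|\le k+n,
\end{equation}
where $Q$ is a polynomial in the derivatives of $F_j$ of positive order.

Let $M:=\partial_zF_j$. Use \eqref{DF}, and apply Lemma \ref{Two} with $u=vJ_t$, uniform laws $\mu_1',\mu_1''$, and point masses $\mu_2',\mu_2''$ at the two jump times. Since $\min(\sigma,r)\ge c\delta_j^{1/\alpha}$, we get on $G_j^*$
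$$
|vM|\ge c\,\delta_j^{1+1/\alpha}|v|\qquad\text{for all }v,\ x\text{ and }z\in\operatorname{supp}\Psi.
$$
Hence the columns $m_i$ of $M^*(MM^*)^{-1}$, and each of their derivatives, are bounded on $\operatorname{supp}\Psi$ by a constant times a power of $1/\delta_j$. For smooth $g$, and smooth $\chi$ supported in $\operatorname{supp}\Psi$, the chain rule and integration by parts in $\R^{4d}$ give
$$
\int(\partial_ig)(F_j)\,\chi\,\dif z=-\int g(F_j)\operatorname{div}_z(\chi m_i)\,\dif z.
$$
Applying this $|\beta|$ times bounds \eqref{Term} by $C\delta_j^{-\gamma}\|f\|_\infty$. By \eqref{Sum},
$$
|\nabla^k\cP_t(\nabla^nf)(x)|\le C\|f\|_\infty\sum_{j\ge j_0}(1-p)^{j-j_0}\Big(\frac{j(j+1)}t\Big)^\gamma\le Ct^{-\gamma}\|f\|_\infty,
$$
which is \eqref{Grad}.

By \eqref{Grad}, every derivative in $(x,y)$ of the kernel $\PP(X_t(x)\in\dif y)$ is a measure in $y$ whose total variation is bounded uniformly in $x$. Sobolev embedding in $y$ shows that all these derivatives are bounded functions on $\R^{2d}$. So the kernel agrees, for almost every $x$, with a function $\rho_t\in C_b^\infty(\R^{2d})$. By weak continuity in $x$, it agrees for every $x$.\qed

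\subsection{Condition \eqref{Flow} cannot be omitted}\label{Counter}

The idea is that a fast drift can average the bracket away. Take $d=4$, with coordinates $(v,w,y)\in\R^2\times\R\times\R$, and
$$
A_1=\operatorname{diag}(1,1,1,0),\qquad A_2=0,\qquad b(v,w,y)=(0,0,w,\varphi(v,w)).
$$
To define $\varphi$, let $\theta$ be smooth, equal to $\pi$ on $[0,1]$ and to $0$ on $[2,\infty)$. Rotating $v$ through the angle $\theta(|v|)$ is a diffeomorphism of $\R^2$. Let $\varphi_-(v)$ be its first coordinate, and let $\varphi_+(v):=v_1$. Neither function has a critical point. Set
$$
\varphi(v,w):=\bar\varphi(v)+g(v)\sin w,\qquad\bar\varphi:=\tfrac12(\varphi_++\varphi_-),\qquad g:=3+\tfrac12(\varphi_+-\varphi_-).
$$
Then $g\ge1$, $\bar\varphi=0$ on the unit disc, and $\varphi=v_1+3\sin w$ for $|v|\ge2$. In particular, $\nabla^jb$ is bounded for every $j\ge1$.

The derivative $\partial_w\varphi=g\cos w$ vanishes only where $\sin w=\pm1$, and there $\nabla_v\varphi=\nabla\varphi_\pm\ne0$. By periodicity and compactness, $\inf|\nabla\varphi|>0$. For $u=(u_v,u_w,u_y)$ we have
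$$
|uA|^2+|uB_1A|^2=|u_v|^2+u_w^2+u_y^2|\nabla_v\varphi|^2+(u_w+u_y\partial_w\varphi)^2\ge c|u|^2.
$$
So every hypothesis of Theorem \ref{Main2} other than \eqref{Flow} holds.

Start the equation at $(0,0,\lambda,0)$. Then $v_s$ is a planar Brownian motion, and $w_s=\lambda e^s+\tilde w_s$ with $\tilde w$ continuous and not depending on $\lambda$. Substituting $e^s$ as the variable of integration, the Riemann--Lebesgue lemma gives, almost surely as $\lambda\to\infty$,
$$
y_t=\int_0^t\big(\bar\varphi(v_s)+g(v_s)\sin(\lambda e^s+\tilde w_s)\big)\dif s\longrightarrow\bar y_t:=\int_0^t\bar\varphi(v_s)\dif s.
$$
With positive probability $v$ stays in the unit disc up to time $t$, so $\PP(\bar y_t=0)>0$. Let $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ and $\chi(0)=1$, and put $f(v,w,y)=\int_{-\infty}^y\chi$. If \eqref{Grad} held for $(k,n)=(0,1)$, then
$$
\PP(\bar y_t=0)\le\lim_{\lambda\to\infty}\E\chi(y_t)\le Ct^{-\gamma}\int_\R\chi.
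$$
This is impossible, since $\int\chi$ can be arbitrarily small.

\end{document}
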